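\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{pgr}[thm]{}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\dist}{dist}

\title{An Effros--Handelman--Shen theorem for Cuntz semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
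\subjclass[2020]{Primary 46L05, 46L35, 06F05. Secondary 06F20, 46L80, 46L85}

\begin{document}

\begin{abstract}
We characterize the Cuntz semigroups of inductive limits of one-dimensional NCCW complexes with trivial $K_1$-group by unperforation, Riesz interpolation and two elementary axioms on boundaries. This determines the range of the invariant in Robert's classification. Along the way, Vilalta's local characterization is extended from interval algebras to every class of such complexes. For AI-algebras we prove that axioms with a bounded number of given elements never suffice, and we answer a question of Vilalta in the negative.
\end{abstract}

\maketitle

\section{Introduction}

The classification of AF-algebras comes with a description of the range of its invariant. By the theorem of Effros, Handelman and Shen \cite{EHS80}, the ordered $K_0$-groups that occur are the countable, directed, unperforated groups with Riesz interpolation.

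A classification by the Cuntz semigroup was obtained for AI-algebras by Ciuperca and Elliott \cite{CE08}. Robert \cite{Rob12} extended it to sequential inductive limits of one-dimensional NCCW complexes with trivial $K_1$-group, which we simply call \emph{complexes}. His invariant is the augmented Cuntz semigroup $\Cu^\sim(A)$, which carries the same information as $\Cu(A)$ when the complexes are unital. For simple algebras in this class the range is known from \cite{Ell96}.

The range problem for AI-algebras was taken up by Vilalta in \cite{Vil22}, and in \cite{Vil23} for the unital commutative case. He proved an approximate form of Shen's local criterion \cite{She79} and turned it into an abstract condition, property~I. This property encodes the local criterion, and involves arbitrarily many chains of arbitrary length. The step from Shen's criterion to a short list of axioms, which is the content of \cite{EHS80}, was left open, and \cite{Vil22} closes by proposing a candidate list.

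In this paper we carry out that step for the whole of Robert's class, and we show that it cannot be carried out for AI-algebras. Two new axioms are needed. In both, $a,b\geq0$.
\begin{itemize}
\item[(B1)] If $x_i'\ll x_i\leq x_i'+a$ for $i=1,2$, there are $x_i'\leq y_i'\ll y_i\leq x_i$ such that $y_1+y_2\leq y_1'+y_2'+a$.
\item[(B2)] If $x'\ll x\leq x'+a+b$, there are $y'\ll y\leq y'+a$, $z'\ll z\leq z'+b$ and a compact element $p$ such that $x'+p\leq y'+z'$ and $y+z\leq x+p$.
\end{itemize}
One should read $x'\ll x\leq x'+a$ as saying that $a$ covers the boundary of $x$. Then (B1) says that two boundaries can be pulled apart, as in a space of dimension one. Axiom (B2) says that each piece of a boundary is itself a boundary, which holds in a tree and fails in a circle.

\begin{thmIntro}[see \ref{thm:main}]\label{A}
A $\Cu$-semigroup is isomorphic to the Cuntz semigroup of an inductive limit of unital complexes if and only if it is countably based, compactly bounded, weakly cancellative and unperforated, and satisfies \textup{(O5)}, Riesz interpolation, \textup{(B1)} and \textup{(B2)}.
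\end{thmIntro}

As in \cite{Vil22}, connecting maps need not be unital. If the compact elements form a basis, then (B1) and (B2) are trivially true, and what remains are the conditions of \cite{EHS80}. Riesz interpolation is known to hold for every $C^*$-algebra of stable rank one \cite{APRT22}.

Compact boundedness can be dropped by passing to augmented $\Cu$-semigroups; see \ref{pgr:aug}.

\begin{thmIntro}[see \ref{thm:main}]\label{B}
The functor $\Cu^\sim$ induces a bijection between the stable isomorphism classes of inductive limits of complexes and the isomorphism classes of countably based, unperforated augmented $\Cu$-semigroups that satisfy Riesz interpolation, \textup{(B1)} and \textup{(B2)}.
\end{thmIntro}

The proof has two ingredients. The main one is a dimension group built from formal linear combinations of order intervals, to which we apply the classical theorem. The other is a local characterization, which for interval algebras gives that of \cite{Vil22}. It is stated in terms of \emph{systems of size $n$}, that is, $n$ pairs $x_k'\ll x_k$ together with finitely many linear inequalities between them; see Definition~\ref{dfn:system}.

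\begin{thmIntro}[\ref{thm:local}]\label{C}
Let $\CC$ be a class of complexes closed under passing to matrix algebras. A countably based augmented $\Cu$-semigroup is isomorphic to $\Cu^\sim(A)$ for an inductive limit $A$ of algebras in $\CC$ if and only if each of its systems lifts to $\Cu^\sim(B)$ for some $B\in\CC$.
\end{thmIntro}

When $\CC$ consists of all complexes, it is enough to test systems of size four. For AI-algebras there is no such bound.

\begin{thmIntro}[see \ref{prp:small}, \ref{prp:large}]\label{D}
For every $n$ there is an inductive limit $A$ of unital complexes such that every system of size at most $n$ in $\Cu(A)$ lifts to $\Lsc([0,1],\overline{\NN})^2$, but $\Cu(A)$ is not the Cuntz semigroup of an AI-algebra.
\end{thmIntro}

Consider an axiom that starts from a system and asks for elements between $x_k'$ and $x_k$, and for any number of further elements, subject to linear relations in $\leq$ and $\ll$. Such an axiom is transported along lifts. By Theorem~\ref{D}, no family of such axioms with systems of bounded size singles out the AI-algebras within Robert's class.

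The list proposed in \cite{Vil22} involves unboundedly many elements, so it needs a separate counterexample. We give one in Proposition~\ref{prp:question}.

\section{Preliminaries}

\begin{pgr}
We follow \cite{CEI08,APT18}. A \emph{$\Cu$-semigroup} is a positively ordered monoid satisfying (O1)--(O4): increasing sequences have suprema, every element is the supremum of a $\ll$-increasing sequence, and addition preserves $\ll$ and suprema. \emph{Morphisms} preserve all of this structure. An element $p$ is \emph{compact} if $p\ll p$. A \emph{basis} is a subset from which every element is obtained as the supremum of an increasing sequence.

A $\Cu$-semigroup is \emph{weakly cancellative} if $x+z\ll y+z$ implies $x\ll y$, and \emph{compactly bounded} if $x'\ll x$ implies that $x'$ lies below a compact element. Of (O5) we only use that $x'\ll x\leq z$ implies $x'+c\leq z\leq x+c$ for some $c$. The Cuntz semigroup of a $C^*$-algebra of stable rank one satisfies (O5) and weak cancellation \cite{RW10,APT18}. An ordered monoid is \emph{unperforated} if $nx\leq ny$ with $n\geq1$ implies $x\leq y$. It has \emph{Riesz interpolation} if $x_1,x_2\leq y_1,y_2$ implies $x_1,x_2\leq z\leq y_1,y_2$ for some $z$.

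Compatible morphisms $\Phi_n\colon T_n\to T$ exhibit $T$ as the limit of an inductive sequence $(T_n)_n$ exactly when the following hold.
\begin{itemize}
\item[(L1)] The union of the images of the $\Phi_n$ is a basis of $T$.
\item[(L2)] If $f'\ll f$ and $\Phi_n(f)\leq\Phi_n(g)$, then $f'\leq g$ at some later stage.
\end{itemize}
We denote an element and its images at later stages by the same letter.
\end{pgr}

\begin{pgr}\label{pgr:aug}
An \emph{augmented $\Cu$-semigroup} is an ordered monoid $T$, not necessarily positively ordered, that satisfies (O1)--(O4), $0\ll0$, and:
\begin{itemize}
\item[(A1)] For every $x$ there is $p\geq0$ with $x+p\geq0$.
\item[(A2)] For all $x'\ll x$ there is $w$ with $x'+w\leq0\leq x+w$.
\end{itemize}
Robert and Santiago proved that $\Cu^\sim(A)$ always has these properties \cite[Section~4]{RS21}. We will often use that
\begin{equation}\label{eq:cancel}
x'+w\leq0\leq x+w\quad\text{implies}\quad x'\ll x.
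\end{equation}
Indeed, if $x\leq\sup_nx_n$, then $0\leq x_n+w$ for some $n$, and so $x'\leq x'+w+x_n\leq x_n$. Also, a relation $c\ll x_1+\dots+x_k$, in particular $0\leq x_1+\dots+x_k$, survives when each $x_i$ is replaced by a large enough $x_i'\ll x_i$. We call this \emph{shrinking}. The compact elements of $T$ are the invertible ones, and form a group $T_c$.

Let $S$ be a weakly cancellative, compactly bounded $\Cu$-semigroup with (O5). By \cite[Section~3]{RS21}, the formal differences $x-p$, with $x\in S$ and $p$ compact, form an ordered monoid $S^\sim$ with positive part $S$, which satisfies (O1)--(O4) and $0\ll0$. It clearly satisfies (A1). For (A2), translate into $S$ and choose $x'\ll x''\ll x$ and a compact $p\geq x''$. If $x'+c\leq p\leq x''+c$, then $w=c-p$ works.

We call $T$ \emph{compactly bounded} if $p$ in (A1) can be chosen compact. In that case the positive part $T_+$ is compactly bounded by (A2), and $T=(T_+)^\sim$. Translating by compact elements, one sees that having a countable basis, unperforation, Riesz interpolation, (B1) and (B2) each hold in $S$ if and only if they hold in $S^\sim$. In an augmented $\Cu$-semigroup one may take $p=0$ in (B2).
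\end{pgr}

\begin{pgr}\label{pgr:complex}
A one-dimensional NCCW complex is an algebra
\[
B=\{(a,f)\in F_0\oplus C([0,1],F_1): f(0)=\varphi_0(a),\ f(1)=\varphi_1(a)\},
\]
where $F_0,F_1$ are finite dimensional and the $*$-homomorphisms $\varphi_0,\varphi_1$ need not be unital. Let $V$ (the vertices) and $E$ (the edges) index the summands of $F_0$ and $F_1$. After cutting each edge at its midpoint, the multiplicity matrices of $\varphi_0$ and $\varphi_1$ have disjoint supports. They are then the negative and positive parts $d^-$ and $d^+$ of a matrix $d\colon\ZZ^V\to\ZZ^E$, whose cokernel is $K_1(B)$. Thus $B$ is a complex exactly when $d$ is surjective. Every surjective $d$ arises in this way, and $B$ can be chosen unital if $d(1,\dots,1)=0$.

From now on $d$ is surjective. Put $\Zb=\ZZ\cup\{\infty\}$, with $0\cdot\infty=0$, and
\[
L_d=\big\{f=(f_V,(f_e)_e)\in\Zb^V\times\Lsc([0,1],\Zb)^E: f_e(0)=(d^-f_V)_e,\ f_e(1)=(d^+f_V)_e\big\},
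\]
with pointwise order and addition. By \cite[Section~4.2]{APS11}, taking ranks identifies $\Cu(B)$ with $(L_d)_+$. Recall that $\Cu^\sim(B)$ consists of the differences $[a]-n[1]$ over the unitization of $B$ in which $a$ has rank $n$ at infinity. The unitization is a complex with one more vertex, so $\Cu^\sim(B)\cong L_d$.
\end{pgr}

\begin{pgr}\label{pgr:basic}
We call $f\in L_d$ \emph{basic} if $f_V\in\ZZ^V$ and each $f_e$ is a finite sum
\[
f_e=f_e(0)+\sum_i\chi_{(\sigma_i,1]}-\sum_j\chi_{[\tau_j,1]},\qquad\sigma_i,\tau_j\in(0,1).
\]
The pairs $(e,\sigma_i)$ and $(e,\tau_j)$, counted with multiplicity, are the \emph{up-jumps} and \emph{down-jumps} of $f$. They are determined by $f$ and depend additively on it. They can be prescribed freely, provided that on each edge $e$ the number of up-jumps minus the number of down-jumps is $(df_V)_e$. The basic elements form a submonoid and a basis of $L_d$.

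Let $R_\ep f$ be obtained by moving the up-jumps by $\ep$ and the down-jumps by $-\ep$. Let $\overline f$ be obtained by negating $f_V$ and exchanging the two kinds of jumps. For small $\ep>0$,
\begin{equation}\label{eq:bar}
R_\ep f+\overline{R_\ep f}\leq0\leq f+\overline{R_\ep f}.
\end{equation}
Thus $R_\ep f\ll f$, and clearly $f=\sup_{\ep>0}R_\ep f$. Consequently, an additive map $\psi$ on the basic elements that preserves $\leq$ and $\ll$, and satisfies $\psi(f)=\sup_\ep\psi(R_\ep f)$, extends by taking suprema to a morphism on $L_d$.
\end{pgr}

\begin{pgr}\label{pgr:Robert}
Complexes have stable rank one. On such algebras $\Cu^\sim$ is stable, preserves sequential limits, and has positive part $\Cu$ \cite[Section~3]{Rob12}. Let $A$ be stably isomorphic to an inductive limit of complexes, and let $A'$ be separable, stable and of stable rank one. By the main theorem of \cite{Rob12}, every morphism $\Cu^\sim(A)\to\Cu^\sim(A')$ is induced by a $*$-homomorphism, unique up to approximate unitary equivalence. It follows that $\Cu^\sim$ classifies the limits of complexes up to stable isomorphism.

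In particular, any inductive sequence $(\Cu^\sim(B_n))_n$, with each $B_n$ a complex, is induced by a sequence $(B_n\otimes\KK)_n$. Complexes are semiprojective \cite{ELP98}, so the limit $A$ of the latter is also an inductive limit of matrix algebras over the $B_n$. It satisfies $\Cu^\sim(A)\cong\lim_n\Cu^\sim(B_n)$.
\end{pgr}

The next definition is a variant of the notion of approximation of Thiel and Vilalta \cite{TV21}.

\begin{dfn}\label{dfn:system}
A \emph{system of size $n$} in a possibly augmented $\Cu$-semigroup $T$ consists of pairs $x_k'\ll x_k$, $1\leq k\leq n$, and finitely many valid inequalities of the form
\[
\sum_km_kx_k\leq\sum_km_k'x_k',\qquad m_k,m_k'\in\NN=\{0,1,2,\dots\}.
\]
It \emph{lifts} to $L$ if there are a morphism $\psi\colon L\to T$ and pairs $f_k'\ll f_k$ in $L$ that satisfy the same inequalities, with $x_k'\leq\psi(f_k')$ and $\psi(f_k)\leq x_k$ for all $k$.
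\end{dfn}

In Sections \ref{sec:lift} to \ref{sec:abstract}, $T$ denotes an augmented $\Cu$-semigroup.

\section{Lifting morphisms}\label{sec:lift}

We construct morphisms $L_d\to T$, extending the construction given for the interval in \cite[Section~3]{Vil22}. A \emph{path} in $T$ is a pair of maps $z^\pm\colon(0,1)\to T$ such that
\[
z^+(\tau)+z^-(\tau)\leq0\leq z^+(\sigma)+z^-(\tau)\quad\text{for }\sigma<\tau,
\qquad z^\pm(\tau)=\sup_{\ep>0}z^\pm(\tau\pm\ep).
\]
By \eqref{eq:cancel}, the first condition makes $z^+$ $\ll$-decreasing and $z^-$ $\ll$-increasing.

\begin{lma}\label{lma:path}
Let $u_N'\ll u_N\leq u_{N-1}'\ll\dots\leq u_1'\ll u_1$ in $T$, and $0<\tau_1<\dots<\tau_N<1$. There is a path such that $z^+$ takes values in $[u_N',u_1]$, and values in $[u_i',u_i]$ near $\tau_i$. In particular, $u_i+z^-(\tau_i)\geq0$ for all $i$, and $u_1+z^-(\tau)\geq0$ for all $\tau$.
\end{lma}
\begin{proof}
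Divide $[0,1)$ into $N$ intervals of the form $[\,\cdot\,,\cdot\,)$, the $i$-th having $\tau_i$ in its interior. On the $i$-th one, let $z^+$ be a $\ll$-decreasing chain in $[u_i',u_i]$ with $z^+(\tau)=\sup_\ep z^+(\tau+\ep)$. Such chains exist by \cite[Proposition~2.10]{APT20}.

Given $\tau$, let $\sigma_n$ increase strictly to $\tau$. Choose $w_n$ with $z^+(\sigma_{n+1})+w_n\leq0\leq z^+(\sigma_n)+w_n$. By \eqref{eq:cancel} the $w_n$ increase, and $z^-(\tau)=\sup_nw_n$ satisfies the required inequalities. Again by \eqref{eq:cancel} we have $w_n\leq z^-(\sigma_{n+2})$, so $z^-(\tau)=\sup_\ep z^-(\tau-\ep)$.
\end{proof}

We write $\delta_v$ for standard basis vectors.

\begin{prp}\label{prp:lift}
Let $\kappa\colon\ZZ^V\to T_c$ be a homomorphism and let $z_e^\pm$, $e\in E$, be paths such that
\begin{equation}\label{eq:vertex}
\kappa(\delta_v)+\sum_e\big(d^+_{ev}z_e^+(\sigma)+d^-_{ev}z_e^-(\tau)\big)\geq0\qquad(v\in V,\ \sigma,\tau\in(0,1)).
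\end{equation}
Then there is a morphism $\psi\colon L_d\to T$ given on basic elements by
\[
\psi(f)=\kappa(f_V)+\sum_{\text{up-jumps }(e,\sigma)}z_e^+(\sigma)+\sum_{\text{down-jumps }(e,\tau)}z_e^-(\tau).
\]
\end{prp}
\begin{proof}
The formula is additive in $f$, and $\psi(f)$ is the supremum of the elements $\psi(R_\ep f)\ll\psi(f)$. By \ref{pgr:basic}, it only remains to show that $\psi$ preserves the order.

Let $f\geq0$ be basic, with all jumps in $(\eta,1-\eta)$, where $0<\eta<1/2$. Write $f_e$ as the sum of the indicators of the components of the sets $\{f_e\geq i\}$, $i\geq1$. The contributions of these components to $\psi(f)$ are as follows:
\begin{align*}
(\sigma,\tau)&:\ z_e^+(\sigma)+z_e^-(\tau)\geq0,& [0,\tau)&:\ z_e^-(\tau)\geq z_e^-(\eta),\\
(\sigma,1]&:\ z_e^+(\sigma)\geq z_e^+(1-\eta),& [0,1]&:\ 0\geq z_e^+(1-\eta)+z_e^-(\eta).
\end{align*}
Exactly $(d^-f_V)_e$ components contain $0$, and exactly $(d^+f_V)_e$ contain $1$. Therefore
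\[
\psi(f)\geq\sum_vf_V(v)\Big(\kappa(\delta_v)+\sum_e\big(d^+_{ev}z_e^+(1-\eta)+d^-_{ev}z_e^-(\eta)\big)\Big)\geq0.
\]

Now let $f\leq g$ be basic. Then $g+\overline{R_\ep f}\geq0$ by \eqref{eq:bar}, so $\psi(g)+\psi(\overline{R_\ep f})\geq0$. The definition of a path gives $\psi(R_\ep f)+\psi(\overline{R_\ep f})\leq0$. Hence $\psi(R_\ep f)\leq\psi(g)$ by \eqref{eq:cancel}, and $\psi(f)\leq\psi(g)$.
\end{proof}

\section{A local characterization}

The last step of the next proof is an approximate intertwining, as in \cite{Vil22}; see also \cite{Can21,CV23}. Thanks to (A2) only lower bounds have to be tracked, so no metric is needed.

\begin{thm}\label{thm:local}
Let $T$ be countably based, and let $\CC$ be a class of complexes closed under passing to matrix algebras. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $T\cong\Cu^\sim(A)$ for an inductive limit $A$ of algebras in $\CC$.
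\item Every system in $T$ lifts to $\Cu^\sim(B)$ for some $B\in\CC$.
\item Let $B\in\CC\cup\{0\}$ and let $\varphi\colon\Cu^\sim(B)\to T$ be a morphism. Suppose given finitely many relations $c_i\ll\varphi(f_i)$, an element $h$ with $\varphi(h)\geq0$, and $x'\ll x$ in $T$. Then there are $B'\in\CC$ and morphisms
\[
\Cu^\sim(B)\xrightarrow{\ \theta\ }\Cu^\sim(B')\xrightarrow{\ \psi\ }T
\]
such that $c_i\ll\psi\theta(f_i)$ for all $i$, $\theta(h)\geq0$, and $x'\ll\psi(u)\ll x$ for some $u$.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). By (L1), some stage contains $f_k'\ll f_k\ll f_k''$ whose images lie between $x_k'$ and $x_k$. By (L2), the pairs $f_k'\ll f_k$ satisfy the inequalities at a later stage.

(ii)$\Rightarrow$(iii). Write $\Cu^\sim(B)=L_d$. By shrinking, we may assume that $h$ and the $f_i$ are basic. Let their jumps lie among $\tau_1<\dots<\tau_N$, where $N\geq1$. Fix $\ep>0$ so small that the intervals $[\tau_j-\ep,\tau_j+\ep]$ are disjoint subsets of $(0,1)$, that $c_i\ll\varphi(R_\ep f_i)$, and that $\varphi(R_\ep h)\geq0$.

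Choose $b_e\in\ZZ^V$ with $db_e=\delta_e$. Let $X_e^+(\tau)$ be the basic element with vertex values $b_e$ and a single up-jump $(e,\tau)$, and put $X_e^-(\tau)=\overline{X_e^+(\tau)}$. Identify $\ker d$ with the basic elements without jumps. A basic $f$ with jumps among the $\tau_j$ is then uniquely of the form
\[
f=g+\sum_{\text{up}}X_e^+(\tau_j)+\sum_{\text{down}}X_e^-(\tau_j),\qquad g\in\ker d.
\]
If $\varphi(R_\ep f)\geq0$, then \eqref{eq:cancel} gives
\begin{equation}\label{eq:f}
\sum_{\text{down}}\varphi X_e^+(\tau_j-\ep)\leq\varphi(g)+\sum_{\text{up}}\varphi X_e^+(\tau_j+\ep).
\end{equation}
This applies to $h$. It also applies to the element $m_v$ with vertex values $\delta_v$, with $d^-_{ev}$ down-jumps $(e,\tau_1)$ and $d^+_{ev}$ up-jumps $(e,\tau_N)$, because $R_\ep m_v\geq0$.

Form a system from the following data:
\begin{itemize}
\item the pairs $\varphi X_e^+(\tau_j+\ep)\ll\varphi X_e^+(\tau_j-\ep)$, with $\varphi X_e^+(\tau_{j+1}-\ep)\leq\varphi X_e^+(\tau_j+\ep)$;
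\item the pairs $\varphi(g)\ll\varphi(g)$, with $\varphi(g)\leq\varphi(g)$, for $g$ in a $\ZZ$-basis of $\ker d$;
\item the inequalities \eqref{eq:f} for $h$ and all $m_v$, with $g$ expanded in this basis and negative terms moved to the left;
\item a pair $x_1\ll x_2$ with $x'\ll x_1$ and $x_2\ll x$.
\end{itemize}
Lift it along some $\psi\colon\Cu^\sim(B')\to T$. The last pair provides $u$. The pairs of the second kind lift to compact elements. These define a homomorphism $\kappa$ on $\ker d$ with $\psi\kappa=\varphi$ there, which we extend to $\ZZ^V$ by $\kappa(b_e)=0$. The pairs of the first kind lift to pairs $u_{e,j}'\ll u_{e,j}$, to which we apply Lemma~\ref{lma:path} to get paths $z_e^\pm$.

The lifted inequality for $m_v$ implies \eqref{eq:vertex}. Hence Proposition~\ref{prp:lift} gives a morphism $\theta$ that agrees with $\kappa$ on $\ker d$ and has $\theta X_e^\pm(\tau)=z_e^\pm(\tau)$. Since $z_e^+(\tau_j)\geq u'_{e,j}$ and $z_e^-(\tau_j)+u_{e,j}\geq0$, the lifted inequality for $h$ implies $\theta(h)\geq0$. The same two relations and \eqref{eq:cancel} give $\psi z_e^\pm(\tau_j)\geq\varphi X_e^\pm(\tau_j\pm\ep)$. Thus $\psi\theta(f_i)\geq\varphi(R_\ep f_i)\gg c_i$.

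(iii)$\Rightarrow$(i). Starting from $B_0=0$, we apply (iii) repeatedly to obtain $T_n=\Cu^\sim(B_n)$, connecting morphisms, and morphisms $\varphi_n\colon T_n\to T$. At each stage $n$ we may \emph{record} finitely many relations $c\ll\varphi_n(f)$. All relations recorded so far are fed into (iii), so $c\ll\varphi_m(f)$ for every $m\geq n$.

Upper bounds can be recorded too. Suppose that $f'\ll f$ and $\varphi_n(f)\leq c$. Choose $w$ with $f'+w\leq0\leq f+w$, and record $c'\ll\varphi_n(w)$ for some $c'$ with $c+c'\geq0$. Then $\varphi_m(f')+c'\leq0$, so $\varphi_m(f')\ll c$ for all $m\geq n$.

Fix countable bases $D_n$ of $T_n$ and $D$ of $T$. Attending to one task at each step, we arrange the following.
\begin{enumerate}[(a)]
\item For $f'\ll f$ in $D_n$ there is $c$ with $\varphi_m(f')\ll c\ll\varphi_m(f)$ for all large $m$. For this, take as $c$ the current image of some $f''$ with $f'\ll f''\ll f$, and record both bounds.
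\item For $x'\ll x$ in $D$ there are $u'\ll u''$ at some stage with $x'\leq\varphi_m(u')$ and $\varphi_m(u'')\leq x$ for all large $m$. For this, shrink the element $u$ of (iii) twice, and record both bounds.
\item If $h\in D_n$ and $\varphi_m(h)\geq0$ for all large $m$, then $h\geq0$ at some stage. For this, examine each $h$ infinitely often, and feed it into (iii) when its current image is positive.
\end{enumerate}

Write $f\in T_n$ as the supremum of $f_1\ll f_2\ll\cdots$ in $D_n$. Let $c_i$ be given by (a) for $f_i\ll f_{i+1}$. Then $c_i\ll c_{i+1}$, and we put $\Phi_n(f)=\sup_ic_i$. By construction,
\[
y\ll\Phi_n(f)\iff\text{there is }f'\ll f\text{ with }y\leq\varphi_m(f')\text{ for all large }m.
\]
This description shows that $\Phi_n$ is independent of the choices, is additive, preserves order and suprema, and is compatible with the connecting morphisms. It preserves $\ll$ because $\Phi_n(f_i)\leq c_i$.

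Condition (L1) follows from (b), which gives $x'\leq\Phi_n(u'')\leq x$. For (L2), let $f'\ll f$ and $\Phi_n(f)\leq\Phi_n(g)$. Choose $w$ with $f'+w\leq0\leq f+w$. Then $0\ll\Phi_n(g+w)$, so (c) applies to some $h\leq g+w$ in $D_n$. Thus $g+w\geq0$, and hence $f'\leq g$, at a later stage. We conclude that $T=\lim_nT_n$, and (i) follows from \ref{pgr:Robert}.
\end{proof}

\begin{rmk}
For $T=S^\sim$ and the class of algebras $C[0,1]\otimes F$ with $F$ finite dimensional, (iii) is a reformulation of the criterion in \cite{Vil22}. The distance used there is replaced by the relations $c_i\ll\varphi(f_i)$. A triple with $x\ll x'$ and $\varphi(x')\ll\varphi(y)$ is replaced by $h=y+w$, where $x+w\leq0\leq x'+w$. The element $u$ comes for free in that case, by adding a summand $C[0,1]$ to $B$.
\end{rmk}

\section{An abstract characterization}\label{sec:abstract}

This section is devoted to the following result.

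\begin{thm}\label{thm:main}
For a countably based augmented $\Cu$-semigroup $T$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $T\cong\Cu^\sim(A)$ for an inductive limit $A$ of complexes.
\item Every system of size at most four in $T$ lifts to some $L_d$.
\item $T$ is unperforated and satisfies Riesz interpolation, \textup{(B1)} and \textup{(B2)}.
\end{enumerate}
If moreover $T$ is compactly bounded, the complexes in \textup{(i)} can be chosen unital.
\end{thm}

Theorem~\ref{B} follows from this and \ref{pgr:Robert}. If $A$ is a limit of unital complexes, then $\Cu^\sim(A)$ is compactly bounded by (L1), and so it equals $\Cu(A)^\sim$. Hence Theorem~\ref{A} follows by \ref{pgr:aug}.

\subsection{Necessity of the axioms}

That (i) implies (ii) is part of Theorem~\ref{thm:local}.

\begin{lma}\label{lma:blocks}
Every $L_d$ satisfies \textup{(iii)}.
\end{lma}
\begin{proof}
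Unperforation is clear. Any two elements have an infimum, given by the pointwise minimum on $V$ and on the open edges. This gives Riesz interpolation.

Let $x'\ll x$. Choose a basic $f$ and $\eta>0$ with $x'\leq R_\eta f$ and $f\leq x$. Move each jump of $f$ part of the way towards its position in $R_\eta f$. We obtain a basic $u$ whose jumps lie at distinct points, which may be chosen outside any given finite set. For small $\ep>0$ we have $x'\leq R_\ep u\ll R_{-\ep}u\leq x$, and $R_{-\ep}u-R_\ep u$ is the indicator of a union of disjoint intervals of length $2\ep$ around the jumps.

If $x\leq x'+a$, it follows that $a\geq1$ at each jump, and hence near it. For (B1), choose such elements $u_1,u_2$ with no common jump point. Then $y_i'=R_\ep u_i$ and $y_i=R_{-\ep}u_i$ work for small $\ep$.

If $x\leq x'+a+b$, then at each jump $a\geq1$ or $b\geq1$. Since $d$ is surjective, we can write $u=u_a+u_b$, where $u_a$ carries the jumps at which $a\geq1$ and $u_b$ carries the others. The pairs $R_\ep u_a\ll R_{-\ep}u_a$ and $R_\ep u_b\ll R_{-\ep}u_b$ verify (B2).
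\end{proof}

\begin{proof}[Proof of \textup{(ii)}$\Rightarrow$\textup{(iii)}]
Suppose that $x'\ll x\leq x'+a+b$. Choose $x'\ll x''\ll x$, $0\leq a'\ll a$ and $0\leq b'\ll b$ with $x''\leq x'+a'+b'$. This is a system of size three. Lift it, apply (B2) in $L_d$, and map the resulting elements to $T$. This proves (B2). In the same way we get (B1) from a system of size three, and unperforation from one of size two.

Let $x_1,x_2\leq y_1,y_2$, and let $D$ be the set of elements that are way below some common lower bound of $y_1$ and $y_2$. Given $z_1,z_2\in D$, choose $z_i\ll z_i'$ and $y_j'\ll y_j$ with $z_i'\leq y_j'$ for all $i,j$. Lifting this system of size four and interpolating in $L_d$, we get a common lower bound $u$ of $y_1,y_2$ with $z_1,z_2\ll u$. Hence $D$ is directed. It contains increasing sequences with suprema $x_1$ and $x_2$, and therefore an increasing sequence whose supremum is an interpolant.
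\end{proof}

\subsection{Boxes}

For the rest of the section we assume that $T$ satisfies (iii).

An \emph{interval} is a pair $\mathbf x=(x^+,x^-)$ for which there are $\tilde x^\pm\gg x^\pm$ with $\tilde x^++\tilde x^-\leq0$. One should think of $x^+$ and $x^-$ as lower bounds for an unknown element and for its negative. Then $\omega(\mathbf x)=x^++x^-\leq0$ is minus the length of the interval.

\begin{lma}\label{lma:moves}
Let $a,b\geq0$.
\begin{enumerate}[\upshape(a)]
\item If $a+\omega(\mathbf x_i)\geq0$ for $i=1,2$, there are intervals $\mathbf y_i$ with $y_i^\pm\geq x_i^\pm$ and $a+\omega(\mathbf y_1)+\omega(\mathbf y_2)\geq0$.
\item If $a+b+\omega(\mathbf x)\geq0$, there are intervals $\mathbf y_1,\mathbf y_2$ with $y_1^\pm+y_2^\pm\geq x^\pm$, $a+\omega(\mathbf y_1)\geq0$ and $b+\omega(\mathbf y_2)\geq0$.
\item If $r_i+s_j\geq0$ for $i,j=1,2$, there is an interval $\mathbf y$ with $r_i+y^+\geq0$ and $s_j+y^-\geq0$ for all $i,j$.
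\item Given finitely many $r_i\in T$, there is an interval $\mathbf p$ with $p^+\geq0$ and $r_i+p^+\geq0$ for all $i$. If $T$ is compactly bounded, we can take $\omega(\mathbf p)=0$.
\end{enumerate}
\end{lma}
\begin{proof}
(a) By \eqref{eq:cancel}, $x_i^+\ll\tilde x_i^+\leq x_i^++a$. Let $y_i'\ll y_i$ be given by (B1). Choose $y_i'\ll y_i''\ll y_i$ and $w_i$ with $y_i''+w_i\leq0\leq y_i+w_i$. Then $a+\sum_i(y_i'+w_i)\geq0$. Since $x_i^-+y_i\leq0$, we also have $x_i^-\ll w_i$. Take $y_i^+=y_i'$, and shrink $w_i$ to get $y_i^-$.

(b) We have $x^+\ll\tilde x^+\leq x^++a+b$. Let $y_1'\ll y_1$ and $y_2'\ll y_2$ be given by (B2) with $p=0$, and choose $w_i$ as before. Then $a+y_1'+w_1\geq0$, $b+y_2'+w_2\geq0$ and $x^-\ll w_1+w_2$. Conclude as in (a).

(c) Shrink $r_i$ to $r_i'$, and choose $w_i$ with $r_i'+w_i\leq0\leq r_i+w_i$. Then $w_i\leq s_j$ by \eqref{eq:cancel}, so there is $c$ with $w_1,w_2\leq c\leq s_1,s_2$. Choose $c'\ll c$ with $r_i+c'\geq0$ for both $i$, and $w$ with $c'+w\leq0\leq c+w$. Then $s_j+w\geq0$. Shrinking $c'$ and $w$ gives $\mathbf y$.

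(d) By (A1) there is $p\geq0$ with $r_i+p\geq0$ for all $i$. If $p$ is compact, take $(p,-p)$. In general, shrink $p$ to $p'$, choose $w$ with $p'+w\leq0$, and shrink $p'$ and $w$.
\end{proof}

A \emph{box} is a finite family $\mathbf x=(\mathbf x_k)_{k\in K}$ of intervals. For $g\in\ZZ^K$ and $h\in\NN^K$, put
\[
\ell(g)=\sum_{g_k>0}g_kx_k^++\sum_{g_k<0}|g_k|x_k^-,\qquad\omega(h)=\sum_kh_k\omega(\mathbf x_k).
\]
Thus $\ell(g)$ is a lower bound for the linear form $g$ on the box. Comparing coefficients, we see that
\begin{equation}\label{eq:defect}
\ell(g)+\ell(g')=\ell(g+g')+\omega\big(\tfrac12(|g|+|g'|-|g+g'|)\big)\leq\ell(g+g').
\end{equation}
Hence $P_{\mathbf x}=\{g:\ell(g)\geq0\}$ is a submonoid of $\ZZ^K$. By unperforation, $ng\in P_{\mathbf x}$ with $n\geq1$ implies $g\in P_{\mathbf x}$.

A \emph{refinement} of $\mathbf x$ is a box $(\mathbf y_j)_{j\in K'}$ together with a map $\pi$ from a subset of $K'$ to $K$, such that $x_k^\pm\leq\sum_{\pi(j)=k}y_j^\pm$ for all $k$. So we may narrow intervals, split them, and add new ones. We regard $g\in\ZZ^K$ as the vector $g\circ\pi\in\ZZ^{K'}$, extended by zero. With this convention, \emph{$\ell(g)$ and $\omega(h)$ can only increase under refinement}. The symbols $\ell$ and $\omega$ always refer to the current box.

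\begin{lma}\label{lma:apart}
Let $h,h'\in\NN^K$ have disjoint supports, and suppose that $a+\omega(h)\geq0$ and $a+\omega(h')\geq0$. Then $a+\omega(h+h')\geq0$ after a refinement with $K'=K$ and $\pi=\mathrm{id}$.
\end{lma}
\begin{proof}
We use induction on the sum of the entries of $h+h'$. There is nothing to prove if $h$ or $h'$ is zero. If both are basis vectors, use Lemma~\ref{lma:moves}(a). Otherwise we may assume that $h=h_1+h_2$ with $h_1,h_2\neq0$. By induction, refine so that $a+\omega(h_1+h')\geq0$, and fix the element $a_1=a+\omega(h_1)$. The hypotheses hold for $a_1,h_2,h'$, so a further refinement gives $a_1+\omega(h_2+h')\geq0$. Since $\omega(h_1)$ has only increased, we are done.
\end{proof}

\begin{lma}\label{lma:split}
Let $a,b\geq0$ and $a+b+\omega(h)\geq0$. After a refinement, $h=h_a+h_b$ in $\NN^{K'}$, with $a+\omega(h_a)\geq0$ and $b+\omega(h_b)\geq0$.
\end{lma}
\begin{proof}
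Suppose that $h=h_1+h_2$ with $h_1,h_2\geq0$. The hypothesis holds for $h_1$. If we have obtained the conclusion for $h_1$, say $h_1=h_{1a}+h_{1b}$, then the hypothesis holds for $h_2$ and the positive elements $a+\omega(h_{1a})$ and $b+\omega(h_{1b})$. The conclusion for these data gives the conclusion for $h$.

If $h$ is $\{0,1\}$-valued, we can therefore treat its indices one at a time by Lemma~\ref{lma:moves}(b), each step splitting only the interval being treated. A general $h$ is a finite sum of $\{0,1\}$-valued vectors, and these remain $\{0,1\}$-valued under refinement.
\end{proof}

The next proposition is the key step.

\begin{prp}\label{prp:Riesz}
Let $a_1,a_2,b_1,b_2\in\ZZ^K$ satisfy $\ell(b_j-a_i)\geq0$ for $i,j=1,2$. After a refinement, there is a vector $c$ with $\ell(c-a_i)\geq0$ and $\ell(b_j-c)\geq0$ for all $i,j$.
\end{prp}
\begin{proof}
Put $s_{ij}=\ell(b_j-a_i)$. For each index $k$, let $I_{ij}(k)$ be the segment of integers with endpoints $a_i(k)$ and $b_j(k)$, in either order. Lengths and distances are taken index by index. For every vector $c$, \eqref{eq:defect} gives
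\begin{equation}\label{eq:cost}
\ell(c-a_i)+\ell(b_j-c)=s_{ij}+\omega\big(\dist(c,I_{ij})\big).
\end{equation}

Let $h=\dist(I_{12},I_{21})$ and $h'=\dist(I_{11},I_{22})$. Each of $I_{11},I_{22}$ shares an endpoint with each of $I_{12},I_{21}$. So if $h(k)>0$, the closed gap between $I_{12}(k)$ and $I_{21}(k)$ lies in both $I_{11}(k)$ and $I_{22}(k)$. The symmetric statement holds if $h'(k)>0$. In particular, $h$ and $h'$ have disjoint supports. If $h(k)=h'(k)=0$, the four segments meet pairwise and so have a common point.

Add up the distances from a point of the gap, or from a common point, to the four endpoints. Grouping them in two ways gives
\[
|I_{11}|+|I_{22}|+2h'=|I_{12}|+|I_{21}|+2h.
\]
Put $g=b_1+b_2-a_1-a_2$. By \eqref{eq:defect} we have $s_{11}+s_{22}=\ell(g)+\omega(q)$ and $s_{12}+s_{21}=\ell(g)+\omega(q')$, where $2q=|I_{11}|+|I_{22}|-|g|$ and $2q'=|I_{12}|+|I_{21}|-|g|$. Thus $q-h=q'-h'$. This vector is nonnegative, since at each index $h$ or $h'$ vanishes. With $\Delta=\ell(g)+\omega(q-h)$ we obtain
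\[
\Delta+\omega(h)=s_{11}+s_{22}\geq0,\qquad\Delta+\omega(h')=s_{12}+s_{21}\geq0.
\]

By Lemma~\ref{lma:apart}, refine so that $\Delta+\omega(h+h')\geq0$. This stays true when $\Delta$ is recomputed in the new box, where it says that
\[
s_{12}+s_{21}+\omega(h)\geq0\quad\text{and}\quad s_{11}+s_{22}+\omega(h')\geq0.
\]
Applying Lemma~\ref{lma:split} twice, we get $h=h_{12}+h_{21}$ and $h'=h_{11}+h_{22}$ with $s_{ij}+\omega(h_{ij})\geq0$ for all $i,j$.

At each index, take the appropriate point of the gap, or a common point. This gives a vector $c$ with $\dist(c,I_{ij})=h_{ij}$ for all $i,j$. By \eqref{eq:cost}, $\ell(c-a_i)+\ell(b_j-c)\geq0$. Apply Lemma~\ref{lma:moves}(c) to these elements, and add the resulting interval to the box with a new index $k$. Then $c+\delta_k$ is as required.
\end{proof}

\subsection{Sufficiency of the axioms}

\begin{proof}[Proof of \textup{(iii)}$\Rightarrow$\textup{(i)}]
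By Theorem~\ref{thm:local}, it suffices to lift an arbitrary system to some $L_d$, with $d(1,\dots,1)=0$ if $T$ is compactly bounded.

\emph{Step 1: a box.} For each pair $x_k'\ll x_k$ of the system, choose a path $z^\pm$ with $z^+$ taking values in $[x_k',x_k]$. Introduce two indices $k$ and $k'$, with intervals
\[
\mathbf u_k=\big(z^+(\tfrac25),z^-(\tfrac15)\big),\qquad\mathbf u_{k'}=\big(z^+(\tfrac45),z^-(\tfrac35)\big).
\]
This defines a box $\mathbf u$, indexed by a set $K$, with $x_k'\leq u_{k'}^+$ and $x_k+u_k^-\geq0$. Let $F$ consist of the vectors $\delta_k-\delta_{k'}$, and of one vector $\sum_k(m_k'\delta_{k'}-m_k\delta_k)$ for each inequality of the system. Then $F\subseteq P_{\mathbf u}$.

It is enough to find $\psi\colon L_d\to T$ and elements $f_i^\pm\in L_d$, $i\in K$, such that
\begin{equation}\label{eq:goal}
f_i^++f_i^-\leq0,\qquad\psi(f_i^\pm)\geq u_i^\pm,\qquad\sum_{g_i>0}g_if_i^++\sum_{g_i<0}|g_i|f_i^-\geq0\quad(g\in F).
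\end{equation}
Indeed, \eqref{eq:cancel} then shows that the pairs $f_{k'}^+\ll f_k^+$ lift the system.

\emph{Step 2: a dimension group.} Construct a sequence of successive refinements of $\mathbf u$ in which every quadruple as in Proposition~\ref{prp:Riesz}, from any stage, is eventually interpolated. Infinitely often, also use Lemma~\ref{lma:moves}(d) to add an index $*$ such that $\ell(\delta_*)\geq0$ and $\ell(\delta_*+\delta_j)\geq0$ for all earlier indices $j$.

Let $G$ be the direct limit of the groups of vectors, and $P\subseteq G$ the union of the images of their positive monoids. Then $G/(P\cap-P)$ is a countable, directed, unperforated ordered group with Riesz interpolation. By \cite[Theorem~2.2]{EHS80}, it is a direct limit of groups $(\ZZ^V,\NN^V)$. Since $K$ and $F$ are finite, we obtain a refinement $(\mathbf y,\pi)$ of $\mathbf u$, indexed by $K'$, and homomorphisms
\[
\ZZ^K\xrightarrow{\ \alpha\ }\ZZ^V\xrightarrow{\ \nu\ }\ZZ^{K'}
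\]
such that $\alpha(F)\subseteq\NN^V$, $\nu(\NN^V)\subseteq P_{\mathbf y}$, and
\begin{equation}\label{eq:factor}
\nu\alpha(g)-g\circ\pi\in P_{\mathbf y}\cap-P_{\mathbf y}\qquad(g\in\ZZ^K).
\end{equation}

\emph{Step 3: a complex.} Using Lemma~\ref{lma:moves}(d), add one more index $*$ to $\mathbf y$ so that $P_{\mathbf y}$ contains the vectors $\delta_*$, $\delta_*\pm\delta_j$ ($j\neq*$) and $\delta_*-\nu\delta_v$ ($v\in V$). Add to $V$ one vertex for each of these vectors, mapped to it by $\nu$, and give $\alpha$ zero coordinates there. The properties from Step~2 persist. Now $\nu$ is surjective, and $\nu(1,\dots,1)\in\ZZ\delta_*$.

Let $E=\{j\in K':\omega(\mathbf y_j)\neq0\}$, and let $d\colon\ZZ^V\to\ZZ^E$ be $\nu$ followed by the coordinate projection. Then $d$ is surjective. If $T$ is compactly bounded we can arrange that $*\notin E$, and then $d(1,\dots,1)=0$.

For $j\notin E$, the element $y_j^+$ is compact with inverse $y_j^-$. Put $\kappa(g)=\sum_{j\notin E}(\nu g)_jy_j^+$. For $e\in E$, choose a path with $z_e^+$ taking values in $[y_e^+,\tilde y_e^+]$. Then $z_e^\pm(\tau)\geq y_e^\pm$ for all $\tau$, by \eqref{eq:cancel}. The left side of \eqref{eq:vertex} is thus at least $\ell(\nu\delta_v)\geq0$, and Proposition~\ref{prp:lift} gives a morphism $\psi\colon L_d\to T$.

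\emph{Step 4: the lift.} If $g$ and $-g$ lie in $P_{\mathbf y}$, then $\omega(|g|)=\ell(g)+\ell(-g)\geq0$, so $g$ vanishes on $E$. By \eqref{eq:factor}, $(d\alpha\delta_i)_e$ is therefore $1$ if $\pi(e)=i$, and $0$ otherwise.

Let $f_i^+$ be the basic element with vertex values $\alpha\delta_i$ whose jumps are the up-jumps $(e,\frac12)$ with $\pi(e)=i$. Put $f_i^-=\overline{f_i^+}$. Then $f_i^++f_i^-\leq0$. By \eqref{eq:defect} and \eqref{eq:factor},
\[
\psi(f_i^\pm)\geq\ell(\pm\nu\alpha\delta_i)\geq\ell(\pm\delta_i\circ\pi)\geq u_i^\pm.
\]
Finally, let $g\in F$. The sum in \eqref{eq:goal} has vertex values $\alpha g\geq0$. On an edge $e$, only the term with $i=\pi(e)$ can be nonconstant. So the sum is monotone on $e$, and lies between its nonnegative values at the two ends. This proves \eqref{eq:goal}.
\end{proof}

\section{AI-algebras}

\subsection{The three proposed properties}

It is asked at the end of \cite{Vil22} whether a countably based, compactly bounded $\Cu$-semigroup with (O5), (O6) and weak cancellation comes from an AI-algebra as soon as it has three properties introduced in \cite{Vil23}. We use them in the following form, where $x\propto y$ means that $x\leq ky$ for some $k\in\NN$.
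\begin{itemize}
\item \emph{Weak chainability.} If $x\ll y\ll y_1+\dots+y_n$, there are $x'\leq y$ with $x\propto x'$ and elements $z_1,\dots,z_m$, each below some $y_j$, such that $x'\leq\sum_iz_i$, and $z_i+z_j\leq x'$ for $|i-j|\geq2$.
\item \emph{Refinable sums.} If $x_1\ll\dots\ll x_n$ and $x_i\propto x_i'$, there are decreasing sequences $(y_j^i)_{j=1}^l$, for $i<n$, with $y_1^i\leq x_{i+1}'$, $y_j^i\ll y_j^{i+1}$ and $x_i\ll\sum_jy_j^i\ll x_{i+1}$.
\item \emph{Almost ordered sums.} Given $x_1,\dots,x_n$, there are $y_{j,1}\geq\dots\geq y_{j,n}$ such that $\sum_ix_i=\sup_j\sum_iy_{j,i}$, and $(y_{j,n})_j$ is increasing and below every $x_i$. Moreover, if $x'\ll x_i\leq z$ for $r$ indices $i$, then $x'\leq y_{j,r}$ and $y_{j,n+1-r}\leq z$ for large $j$.
\end{itemize}
The answer is negative, even if all the axioms of Theorem~\ref{A} are added.

\begin{prp}\label{prp:question}
Let $B=\{f\in C([0,1],M_3):f(0)\in\mathbb C1\}$, which is a unital complex. Then $S=\Cu(B\otimes M_{2^\infty})$ has the three properties, but is not the Cuntz semigroup of an AI-algebra.
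\end{prp}
\begin{proof}
The semigroup $S$ is the limit of copies of $\Cu(B)$ under multiplication by $2$. So it has a basis $D$ consisting of the lower semicontinuous step functions $f\geq0$ with values in $\ZZ[\frac12]$ that are constant near the endpoints and have $f(0)\in3\ZZ[\frac12]$. The order on $D$ is pointwise, and $f\ll g$ means that the upper semicontinuous envelope $f^*$ is below $g$. In what follows, $\eta=3\cdot2^{-k}$ with $k$ large.

For weak chainability, choose $f,f_j\in D$ with $x\leq f\leq y$, $f_j\leq y_j$ and $f\ll\sum_jf_j$. The sets $\{f_j>0\}$ cover the closure of $U=\{f>0\}$. Let $C_1,\dots,C_m$ be a sufficiently fine chain of relatively open intervals covering $[0,1]$. Then $x'=\eta\chi_U$ and $z_i=\eta\chi_{U\cap C_i}$ work.

For refinable sums, choose $f_i,g_i\in D$ with $x_i\ll f_i\ll x_{i+1}$ and $f_i\propto g_i\leq x_{i+1}'$. Take $\eta$ below all nonzero values of the $g_i$, and $y_j^i=\min\{\eta,(f_i-(j-1)\eta)_+\}$.

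For almost ordered sums, write $x_i$ as the supremum of a $\ll$-increasing sequence $(f_{j,i})_j$ in $D$. Let $y_{j,1}\geq\dots\geq y_{j,n}$ be the pointwise rearrangement of $f_{j,1},\dots,f_{j,n}$. These functions lie in $D$ and have the same sum. The minimum of any $r$ of the $f_{j,i}$ is below $y_{j,r}$, and their maximum is above $y_{j,n+1-r}$. Approximating $x'$ and $z$ from $D$ gives the last condition.

Finally, consider the pairs $\chi_{(2/3,1]}\ll\chi_{(1/3,1]}$ and $3\ll3$, with the inequalities $3\chi_{(1/3,1]}\leq3$ and $3\leq3$. If $S$ came from an AI-algebra, this system would lift to some $\Lsc([0,1],\overline{\NN})^r$, with $3$ lifting to a locally constant function $p$. The image of $\lfloor p/3\rfloor$ would be a compact element $q$ with $\chi_{(2/3,1]}\leq q$ and $3q\leq3$. Compact elements of $S$ are constants in $3\ZZ[\frac12]$, so this would give $1\in3\ZZ[\frac12]$, a contradiction.
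\end{proof}

\subsection{No bound on the size of systems}

We now prove Theorem~\ref{D}. Fix $n\geq4$, and put $N=n+1$, $t=2^{1/N}$ and $W=\QQ(t)$. We attach labels in $W$ to the elements of a limit of interval semigroups, in such a way that going around a loop of four closed sets multiplies a label by $t$. Since $W$ has dimension $N$ over $\QQ$, $n$ elements are too few to close up the loop. The idea is borrowed from the distinction between string and band modules in representation theory.

\begin{pgr}
For $m\geq1$, let $X_m=[0,2\cdot3^m]$. Define $Z_1,\dots,Z_4\subseteq X_m$ by intersecting $X_m$ with
\[
2\ZZ,\qquad2\ZZ+1,\qquad2\ZZ+[0,1],\qquad2\ZZ+[-1,0],
\]
respectively, and adding both endpoints of $X_m$ to each set. Thus $Z_1\cup Z_2\subseteq Z_3\cap Z_4$. Also put
\[
O_1=2\ZZ+[-\tfrac23,\tfrac23],\qquad O_2=O_1+1,\qquad O_3=2\ZZ+[\tfrac13,\tfrac23],\qquad O_4=O_3+1.
\]

For $0\leq q\leq m$, let $h_q\colon\RR\to\RR$ be the continuous map that commutes with integer translations, fixes $0$, equals $q/m$ on $[\frac13,\frac23]$, and is affine on $[0,\frac13]$ and $[\frac23,1]$. Let $r\colon\RR\to X_m$ be the nearest point retraction. For $h\in\{\mathrm{id},h_0,\dots,h_m\}$ and $0\leq j\leq2\cdot3^m$, define $\lambda_{h,j}\colon X_{m+1}\to X_m$ by $\lambda_{h,j}(\tau)=r(h(\tau)-2j)$. For a function $f$ on $X_m$, put
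\[
\Gamma f=2m\sum_{h,j}f\circ\lambda_{h,j}.
\]
\end{pgr}

We use the terminology of \ref{pgr:basic} for $\Lsc(X_m,\Zb)$.

\begin{lma}\label{lma:Gamma}
Let $1\leq i\leq4$.
\begin{enumerate}[\upshape(a)]
\item Basic functions $f\leq g$ agree on $Z_i$ if and only if $\Gamma f$ and $\Gamma g$ do. Also, $f|_{Z_i}$ is continuous if and only if $(\Gamma f)|_{Z_i}$ is.
\item Let $u\colon X_m\to\NN$ be nonzero somewhere on $Z_i$, and lower semicontinuous if $i\geq3$. For all large $l$, the image of $u$ on $X_l$ is at least $l$ at each point of $O_i$ in the middle third of $X_l$.
\end{enumerate}
\end{lma}
\begin{proof}
Each $\lambda_{h,j}$ maps $Z_i$ into $Z_i$, and every component of $Z_i$ is the image of a component under $\lambda_{\mathrm{id},0}$. A finite sum of real lower semicontinuous functions is continuous only if each summand is. This gives (a).

For (b), fix $\tau\in O_i$ in the middle third of $X_l$. The points $\lambda_{h,j}(\tau)$ include both endpoints of $X_{l-1}$. If $i\leq2$ they include all of $Z_i$, because $h_0=0$ on $[0,\frac23]$ and $h_{l-1}=1$ on $[\frac13,1]$. If $i\geq3$ they are $\frac1{l-1}$-dense in $Z_i$. Now $u$ is nonzero at an endpoint, or at a point of $Z_i$ if $i\leq2$, or on a subinterval of $Z_i$ if $i\geq3$. Its images are nonzero at an endpoint, at the same point, or on the same subinterval, respectively, since $\lambda_{\mathrm{id},0}$ is the identity on $X_m$. So for large $l$ the value at $\tau$ is at least $2(l-1)$.
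\end{proof}

\begin{pgr}
Let $M_m$ be the set of triples $(f,w_1,w_2)$, where $f\in\Lsc(X_m,\Zb)$ is basic with rational jump points, and the \emph{labels} $w_1,w_2\in W$ satisfy
\begin{equation}\label{eq:labels}
w_1=w_2\ \text{ if $f|_{Z_3}$ is continuous},\qquad w_1=tw_2\ \text{ if $f|_{Z_4}$ is continuous}.
\end{equation}
This is a countable monoid under componentwise addition. Write $(f,w_1,w_2)\leq(g,v_1,v_2)$ if $f\leq g$ and, for $i=1,2$, we have $w_i=v_i$ whenever $f$ and $g$ agree on all of $Z_i$. Write $\prec$ if in addition $f\ll g$. Both relations are transitive and additive.

By Lemma~\ref{lma:Gamma}(a), applying $\Gamma$ and keeping the labels defines additive maps $M_m\to M_{m+1}$ that preserve both relations. Let $M$ be the direct limit.

For $a=(f,w_1,w_2)$ and small rational $\ep>0$, put $R_\ep a=(R_\ep f,w_1,w_2)$ and $\overline{R_\ep a}=(\overline{R_\ep f},-w_1,-w_2)$. At any given point, $R_\ep f$ and $-\overline{R_\ep f}$ equal $f$ for small $\ep$. Hence both triples satisfy \eqref{eq:labels}, and the elements $R_\ep a$ form a $\prec$-increasing cofinal family in $\{b\in M:b\prec a\}$.

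Let $T$ be the round ideal completion of $(M,\prec)$, as in \cite[Section~3.1]{APT18}; positivity plays no role in that construction. Then $T$ satisfies (O1)--(O4), the image of $M$ is a basis, and $a\prec b$ implies $a\ll b$. Moreover, $a\leq b$ in $T$ exactly when $R_\ep a\prec b$ in $M$ for all small $\ep$. Axiom (A2) follows from \eqref{eq:bar}, and (A1) holds with $p=(k,0,0)$ for a large constant $k$. So $T$ is a countably based, compactly bounded augmented $\Cu$-semigroup.
\end{pgr}

\begin{prp}\label{prp:small}
Every system of size at most $n$ in $T$ lifts to $\Lsc([0,1],\Zb)^2$.
\end{prp}
\begin{proof}
\emph{Step 1: morphisms.} Fix $l$ and $w\in W$, and write $X_l=[0,2J]$. Define $W$-valued measures $\mu_1$ on $Z_1$ and $\mu_2$ on $Z_2$ by
\begin{gather*}
\mu_1(2j)=t^jw\quad(0<j<J),\qquad\mu_2(2j+1)=t^jw\quad(0\leq j<J),\\
\mu_1(0)=t\mu_2(0)=\frac{tw}{t-1},\qquad\mu_1(2J)=\mu_2(2J)=\frac{t^Jw}{1-t}.
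\end{gather*}
Then $\mu_1(C)=\mu_2(C)$ for every component $C$ of $Z_3$, and $\mu_1(C)=t\mu_2(C)$ for every component $C$ of $Z_4$. For basic functions $F^+,F^-$ on $X_l$ with rational jump points, the triple
\[
\psi(F^+,F^-)=\Big(\tfrac12\Gamma(F^++F^-),\ \int(F^+-F^-)\,d\mu_1,\ \int(F^+-F^-)\,d\mu_2\Big)
\]
therefore lies in $M_{l+1}$. By Lemma~\ref{lma:Gamma}(a), $\psi$ preserves order and sends $\ll$ to $\prec$. The labels do not change when $F^\pm$ is replaced by $R_\ep F^\pm$ with $\ep$ small. So $\psi$ extends to a morphism $\Lsc(X_l,\Zb)^2\to T$.

\emph{Step 2: unrolling the labels.} Consider a system of size at most $n$. Replace each pair by one of the form $R_{2\ep}a\prec R_\ep a$ lying between its members, and pass to a later stage. We may then assume that
\[
x_k'=(f_k',w_{k1},w_{k2}),\qquad x_k=(f_k,w_{k1},w_{k2}),\qquad f_k'\ll f_k,
\]
and that the inequalities hold in some $M_m$.

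Expand elements of $W$ in the basis $1,t,\dots,t^{N-1}$. Asking that no $w_{k2}/w_0$ involve $t^{N-1}$ imposes at most $n<N$ rational linear conditions on $1/w_0$. So there is such a $w_0\neq0$. After rescaling it,
\[
w_{ki}=w_0\sum_{j=0}^{N-1}c_{kij}t^j,\qquad c_{kij}\in\ZZ,\qquad c_{k,2,N-1}=0.
\]
Fix an integer $C$ that bounds all $|c_{kij}|$, as well as $\sum_k|m_k'-m_k|\max_{i,j}|c_{kij}|$ for each inequality of the system.

Take $l\geq4C$ large, and $j_0$ such that $[2j_0-1,2j_0+2N]$ lies in the middle third of $X_l$. Let $\phi_k$ be the function that equals $c_{k1j}$ at $2j_0+2j$, equals $c_{k2j}$ at $2j_0+2j+1$, vanishes at the other integers, and is locally constant off $\ZZ+\frac12$. Taking $w=\frac12t^{-j_0}w_0$ in Step~1, we get $2\int\phi_k\,d\mu_i=w_{ki}$.

If $w_{k1}=w_{k2}$, then $\phi_k$ has no jump in $Z_3$. If $w_{k1}=tw_{k2}$, it has no jump in $Z_4$; this is where we use $c_{k,2,N-1}=0$. So if $\phi_k$ jumps in $Z_i$, where $i\in\{3,4\}$, then $f_k|_{Z_i}$ is not continuous, by \eqref{eq:labels}. In that case the lower semicontinuous function $f_k-(f_k')^*\geq0$ on $X_m$ does not vanish on all of $Z_i$.

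Let $U_k$ be the open $\frac16$-neighbourhood of the set of jumps of $\phi_k$. Since $(\Gamma f)^*\leq\Gamma(f^*)$, Lemma~\ref{lma:Gamma}(b) shows that for large $l$ the images of $f_k'$ and $f_k$ on $X_l$ satisfy
\begin{equation}\label{eq:room}
f_k-(f_k')^*\geq4C\quad\text{on }\overline{U_k}.
\end{equation}

\emph{Step 3: the lift.} Let $\phi_k^\pm$ be $\pm\phi_k$, given the smaller of its one-sided limits at each point of $\ZZ+\frac12$. On $X_l$ put
\[
G_k^\pm=f_k'+\phi_k^\pm+C\chi_{U_k},\qquad F_k^\pm=f_k+\phi_k^\pm-C\chi_{\overline{U_k}}.
\]
By \eqref{eq:room}, $G_k^\pm\ll F_k^\pm$. We have $G_k^++G_k^-\geq2f_k'$ and $F_k^++F_k^-\leq2f_k$. Both $\psi(G_k^+,G_k^-)$ and $\psi(F_k^+,F_k^-)$ have labels $w_{k1},w_{k2}$. Hence they lie between $x_k'$ and $x_k$.

It remains to check an inequality of the system. Put $s=\sum_k(m_k'f_k'-m_kf_k)\geq0$. Then
\[
\sum_k(m_k'G_k^\pm-m_kF_k^\pm)=s+\sum_k(m_k'-m_k)\phi_k^\pm+C\sum_k(m_k'\chi_{U_k}+m_k\chi_{\overline{U_k}}).
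\]
The middle term is at least $-C$, and the other two are nonnegative. Suppose that the middle term is nonzero at a point $\tau$. If some $\phi_k$ with $m_k'\neq m_k$ jumps at $\tau$, the last term is at least $C$ there. Otherwise the middle term equals $\pm\sum_k(m_k'-m_k)c_{kij}$ for some $j$ and some $i\in\{1,2\}$ with $\tau\in O_i$. The two sides of the inequality in $M_m$ then have different $i$-th labels. By the definition of the order, $s$ is nonzero somewhere on $Z_i\subseteq X_m$. So $s(\tau)\geq l\geq C$ by Lemma~\ref{lma:Gamma}(b), provided $l$ was chosen large enough. In all cases the sum is nonnegative.
\end{proof}

\begin{prp}\label{prp:large}
There is a system in $T$ that does not lift to $\Lsc(Y,\Zb)$ for any finite disjoint union $Y$ of closed intervals.
\end{prp}
\begin{proof}
\emph{Step 1: labels in $T$.} For $x,y\in T$, write $x\sim_iy$ if $x\leq y+c$ and $y\leq x+c$ for some $c=(u,0,0)\in M$ with $u\geq0$ vanishing on $Z_i$. This is a congruence, and each of $\sim_3,\sim_4$ implies both $\sim_1$ and $\sim_2$.

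Let $i\leq2$, and let $a,b\in M$ satisfy $a\sim_ib$. For a small $\ep$, we have $R_\ep a\prec b+c$ and $R_\ep b\prec a+c$ at some stage. The underlying functions of these four elements then agree on $Z_i$, so $a$ and $b$ have the same $i$-th label.

Call $x\in T$ \emph{$i$-rigid} if $x'\sim_ix$ for some $x'\ll x$. In that case choose $a\prec b$ in $M$ between $x'$ and $x$, so that $a\sim_ib\sim_ix$. For $i\leq2$, let $w_i(x)$ be the $i$-th label of $a$. By the above, $w_i$ is well defined, additive and $\sim_i$-invariant on the $i$-rigid elements. For $i\geq3$, we have $a\prec a+c$. So at some stage the function $f$ of $a$ satisfies $f^*\leq f+u$, and is continuous on $Z_i$. By \eqref{eq:labels},
\begin{equation}\label{eq:rigid}
w_1(x)=w_2(x)\ \text{ if $x$ is $3$-rigid},\qquad w_1(x)=tw_2(x)\ \text{ if $x$ is $4$-rigid}.
\end{equation}

\emph{Step 2: the system.} For $0\leq j<N$, consider in $M_1$ the elements
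\[
x_j=(\chi_{(4/3,5/3)},t^j,t^j),\qquad y_j=(\chi_{(1/3,2/3)},t^j,t^{j-1}),
\]
and put $x_j'=R_\ep x_j$ and $y_j'=R_\ep y_j$. Let $H$ be the matrix with $H(v_0,\dots,v_{N-1})=(v_1,\dots,v_{N-1},2v_0)$. Then $x_j$ and $y_j$ have the same first label, while $x_j$ and $(Hy)_j$ have the same second label.

There are pairs $c_i'\prec c_i$, $1\leq i\leq4$, with zero labels and with nonnegative functions vanishing on $Z_i$, such that
\begin{gather*}
0\leq c_3',c_4',\qquad c_3+c_4\leq c_1',c_2',\qquad x_j\leq x_j'+c_3',\qquad y_j\leq y_j'+c_4',\\
x_j\leq y_j'+c_1',\qquad y_j\leq x_j'+c_1',\qquad x_j\leq(Hy')_j+c_2',\qquad(Hy)_j\leq x_j'+c_2'.
\end{gather*}
Indeed, use $\chi_{(4/3,5/3)}$ for $c_3'$ and $\chi_{(1/3,2/3)}$ for $c_4'$. Obtain $c_1'$ and $c_2'$ by adding to $2(c_3+c_4)$ the indicator of a short open interval around $3$ and around $4$, respectively. Obtain each $c_i$ from $c_i'$ by slightly widening the intervals.

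\emph{Step 3: it does not lift.} Suppose that this system lifts along $\psi\colon\Lsc(Y,\Zb)\to T$. Let $Y_i$ be the zero set of the lift of $c_i'$. These sets are closed, and $Y_1\cup Y_2\subseteq Y_3\cap Y_4$. Basic functions that agree on $Y_i$ have $\sim_i$-equivalent images. In particular, a basic function that is continuous at every point of $Y_i$ has an $i$-rigid image.

Choose a basic $\xi_j$ above the lift of $x_j'$ and way below the lift of $x_j$. Choose $\eta_j$ in the same way for $y_j'\ll y_j$. By the lifted inequalities, $\xi\colon Y\to\ZZ^N$ is continuous at every point of $Y_3$, and $\eta$ at every point of $Y_4$. Moreover, $\xi=\eta$ on $Y_1$ and $\xi=H\eta$ on $Y_2$.

For $v\in\ZZ^N$, let $P_v$ and $Q_v$ be the indicators of the interiors of $\{\xi=v\}$ and $\{\eta=v\}$. Then $\psi(P_v)$ is $3$-rigid and $\psi(Q_v)$ is $4$-rigid. Also, $Q_v=P_v$ on $Y_1$ and $Q_v=P_{Hv}$ on $Y_2$. Put $\rho(v)=w_1(\psi P_v)$. By \eqref{eq:rigid},
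\[
\rho(v)=w_1(\psi Q_v)=tw_2(\psi Q_v)=tw_2(\psi P_{Hv})=t\rho(Hv).
\]
Since $H^N=2$, this gives $\rho(v)=2\rho(2v)$. But $\xi$ takes finitely many values, so $\rho$ has finite support. Hence $\rho(v)=0$ for all $v\neq0$.

On $Y_1$ we have $\xi_0=\sum_vv_0P_v$. Moving negative terms to the left and applying $w_1\psi$, we get $w_1(\psi\xi_0)=\sum_vv_0\rho(v)=0$. On the other hand, $x_0'\leq\psi(\xi_0)\leq x_0$ and $x_0'\sim_1x_0$, so $w_1(\psi\xi_0)=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Since $n\geq4$, Proposition~\ref{prp:small} and Theorem~\ref{thm:main} give an inductive limit $A$ of unital complexes with $\Cu^\sim(A)\cong T$. A system of size at most $n$ in $\Cu(A)=T_+$ lifts to $\Lsc([0,1],\overline{\NN})^2$: add the inequalities $0\leq x_k'$ and apply Proposition~\ref{prp:small}. If $\Cu(A)\cong\Cu(A')$ for an AI-algebra $A'$, then $T\cong\Cu^\sim(A')$. By Theorem~\ref{thm:local}, this contradicts Proposition~\ref{prp:large}.
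\end{proof}

Axiom (B2) cannot be omitted from Theorem~\ref{A}, as the Cuntz semigroup of the circle shows. We do not know whether the same is true of (B1).

\begin{qst}
Does (B1) follow from the other conditions in Theorem~\ref{A}?
\end{qst}

\begin{thebibliography}{APRT22}

\bibitem[APRT22]{APRT22}
R.~Antoine, F.~Perera, L.~Robert, and H.~Thiel, $C^*$-algebras of stable rank one and their Cuntz semigroups, \emph{Duke Math. J.} \textbf{171} (2022), 33--99.

\bibitem[APS11]{APS11}
R.~Antoine, F.~Perera, and L.~Santiago, Pullbacks, $C(X)$-algebras, and their Cuntz semigroup, \emph{J. Funct. Anal.} \textbf{260} (2011), 2844--2880.

\bibitem[APT18]{APT18}
R.~Antoine, F.~Perera, and H.~Thiel, Tensor products and regularity properties of Cuntz semigroups, \emph{Mem. Amer. Math. Soc.} \textbf{251} (2018).

\bibitem[APT20]{APT20}
R.~Antoine, F.~Perera, and H.~Thiel, Abstract bivariant Cuntz semigroups, \emph{Int. Math. Res. Not. IMRN} (2020), 5342--5386.

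\bibitem[Can21]{Can21}
L.~Cantier, Uniformly based Cuntz semigroups and approximate intertwinings, arXiv:2107.08901.

\bibitem[CV23]{CV23}
L.~Cantier and E.~Vilalta, Fra\"iss\'e theory for Cuntz semigroups, arXiv:2308.15792.

\bibitem[CE08]{CE08}
A.~Ciuperca and G.~A. Elliott, A remark on invariants for $C^*$-algebras of stable rank one, \emph{Int. Math. Res. Not. IMRN} (2008), Art. ID rnm158.

\bibitem[CEI08]{CEI08}
K.~T. Coward, G.~A. Elliott, and C.~Ivanescu, The Cuntz semigroup as an invariant for $C^*$-algebras, \emph{J. Reine Angew. Math.} \textbf{623} (2008), 161--193.

\bibitem[EHS80]{EHS80}
E.~G. Effros, D.~E. Handelman, and C.-L. Shen, Dimension groups and their affine representations, \emph{Amer. J. Math.} \textbf{102} (1980), 385--407.

\bibitem[ELP98]{ELP98}
S.~Eilers, T.~A. Loring, and G.~K. Pedersen, Stability of anticommutation relations: an application of noncommutative CW complexes, \emph{J. Reine Angew. Math.} \textbf{499} (1998), 101--143.

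\bibitem[Ell96]{Ell96}
G.~A. Elliott, An invariant for simple $C^*$-algebras, in \emph{Canadian Mathematical Society 1945--1995, Vol.~3}, Canadian Math. Soc., Ottawa, 1996, pp.~61--90.

\bibitem[Rob12]{Rob12}
L.~Robert, Classification of inductive limits of 1-dimensional NCCW complexes, \emph{Adv. Math.} \textbf{231} (2012), 2802--2836.

\bibitem[RS21]{RS21}
L.~Robert and L.~Santiago, A revised augmented Cuntz semigroup, \emph{Math. Scand.} \textbf{127} (2021); arXiv:1904.03690.

\bibitem[RW10]{RW10}
M.~R{\o}rdam and W.~Winter, The Jiang--Su algebra revisited, \emph{J. Reine Angew. Math.} \textbf{642} (2010), 129--155.

\bibitem[She79]{She79}
C.-L. Shen, On the classification of the ordered groups associated with the approximately finite dimensional $C^*$-algebras, \emph{Duke Math. J.} \textbf{46} (1979), 613--633.

\bibitem[TV21]{TV21}
H.~Thiel and E.~Vilalta, Covering dimension of Cuntz semigroups II, \emph{Internat. J. Math.} \textbf{32} (2021).

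\bibitem[Vil22]{Vil22}
E.~Vilalta, A local characterization for the Cuntz semigroup of AI-algebras, \emph{J. Math. Anal. Appl.} \textbf{506} (2022); arXiv:2102.13557.

\bibitem[Vil23]{Vil23}
E.~Vilalta, The Cuntz semigroup of unital commutative AI-algebras, \emph{Canad. J. Math.} \textbf{75} (2023); arXiv:2104.08165.

\end{thebibliography}

\end{document}
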